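\documentclass[envcountsame]{llncs}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{fact}[theorem]{Fact}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CN}{\mathit{LimInf}({=}{-}\infty)}
\newcommand{\EXP}{\textbf{EXPTIME}}
\newcommand{\NEXP}{\textbf{NEXPTIME}}
\newcommand{\coNEXP}{\textbf{coNEXPTIME}}
\newcommand{\PSPACE}{\textbf{PSPACE}}

\begin{document}

\title{Generic One-Counter Stochastic Games\\ Can Be Solved Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the \emph{quantitative termination problem} for one-counter simple
stochastic games (OC-SSGs): is the optimal probability of reaching counter
value $0$ greater than a given rational number? Br\'azdil, Bro\v{z}ek and
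Etessami asked whether this is decidable. Even with one player, the problem is
at least as hard as the Positivity problem for linear recurrences, and optimal
strategies can depend aperiodically on the counter.

We show that these obstacles arise only for exceptional probabilities. For
every aperiodic transition graph there is a nonzero polynomial in the
transition probabilities such that every game outside its zero set can be
solved exactly. In such a game the value-preserving moves do not depend on the
counter above an exponential bound, and all termination values are algebraic.
Quantitative termination is then in $\NEXP\cap\coNEXP$, and in $\EXP$ for
one-counter Markov decision processes. An arbitrary OC-SSG acquires these
properties when rare counter increments are added to it, for almost every
choice of their probabilities.
\end{abstract}

\section{Introduction}

Finite-state Markov decision processes and turn-based stochastic games with
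reachability objectives can be solved exactly: their values are rational, and
optimal strategies are finite tables. For finitely presented infinite-state
models this often fails. With a pushdown store, even approximating the value is
undecidable~\cite{EY15}. Between these extremes lie the models with one
unbounded counter. They extend the quasi-birth-death processes (QBDs) of
queueing theory~\cite{EWY10,LR99} with a controller and an adversary.

A \textbf{one-counter simple stochastic game (OC-SSG)} has finitely many
control states, each of which is random or belongs to one of two players,
\emph{Max} and \emph{Min}. Every transition adds $-1$, $0$ or $1$ to the
counter. Max tries to maximize the probability of \emph{termination}, that is,
of reaching counter value $0$, and Min tries to minimize it. With only one
player we obtain a \emph{one-counter Markov decision process} (OC-MDP).
Solvency games~\cite{BKSV08}, in which an investor repeatedly picks one of
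finitely many gambles so as to avoid ruin, are a special case.

Br\'azdil, Bro\v{z}ek and Etessami~\cite{BBE10} showed how to decide whether the
termination value equals $1$. Their main open problem was the
\emph{quantitative} question, which compares the value with an arbitrary
rational number. The difficulty they identified is that optimal play may keep
changing as the counter grows. It is now known that the value can be
approximated~\cite{BBEK13}, but the later results on the exact problem are
discouraging. It is Positivity-hard already for OC-MDPs~\cite{PB24}, so a
general algorithm would decide a long-standing problem about linear
recurrences. Ku\v{c}era's conjecture~\cite{K12} that optimal strategies can be
chosen ultimately periodic is false even for solvency games~\cite{GLMOW26}.

In this paper we solve the exact problem for generic games. We need two
hypotheses. The first, \emph{aperiodicity}, concerns only the transition graph.
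Roughly, it says that when both players ignore the counter, the counter changes
along the cycles of each strongly connected component have greatest common
divisor $1$ (Definition~\ref{def:aper}). The second, \emph{nondegeneracy},
excludes certain algebraic coincidences among the probabilities
(Definition~\ref{def:nondeg}). Call a player's move \emph{greedy} if it leads
to a configuration with the same termination value. Our main result is the
following.

\begin{theorem} {\bf (Quantitative termination)} \label{thm:main}
Let $\G$ be an aperiodic and nondegenerate OC-SSG.
\begin{enumerate}
\item There is a bound $N$, at most exponential in the size of $\G$, such that
each state of a player has the same greedy transitions for all counter values
$j\geq N$.
\item All termination values of $\G$ are algebraic numbers.
\item Given such a game, a control state, a counter value in binary and a
rational $p$, deciding whether the termination value is ${>}p$ (or ${\geq}p$, or
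${=}p$) is in $\NEXP\cap\coNEXP$. For maximizing and minimizing OC-MDPs it is
in $\EXP$.
\end{enumerate}
\end{theorem}

\noindent
These are the complexity bounds that \cite{BBEK13} obtains for approximation.
We assume nothing about irreducibility or drift, so different states may have
different limiting values and approach them at different rates. We also obtain
strategies. Min has an optimal strategy that ignores the counter above $N$. Max
need not have any optimal strategy~\cite{BBEK13}, but has one strategy of the
same form that becomes $\eps$-optimal when it is abandoned at a suitable point
(Proposition~\ref{prop:strat}). The exponential bound on $N$ is necessary
(Example~\ref{ex:exp}).

The second result says that the hypotheses hold generically. For an arbitrary
OC-SSG $\G$ and a vector $a$ of numbers $a_e\in(0,1)$, one for each transition
$e$, define a game $\G[a]$ as follows. After taking $e$, the play passes
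through a new random state $r_e$. There, with probability $a_e$, it increments
the counter and stays, and otherwise it proceeds to the target of $e$. In
queueing terms, a job may arrive at any moment.

\begin{theorem} {\bf (Genericity)} \label{thm:generic}
\begin{enumerate}
\item For every aperiodic transition graph one can compute a polynomial
$\Delta$ in the transition probabilities, not identically zero on the set of
probability assignments, such that every game on this graph with $\Delta\neq0$
is nondegenerate.
\item For every OC-SSG $\G$, the games $\G[a]$ are aperiodic, and one can
compute a nonzero polynomial $\Delta$ such that $\G[a]$ is nondegenerate
whenever $\Delta(a)\neq0$.
\end{enumerate}
In both cases $\Delta$ has at most exponential degree. Whether a given game is
aperiodic and nondegenerate can be decided in $\PSPACE$.
\end{theorem}

\noindent
Thus the excluded parameters lie in a closed set of measure zero, which does
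not depend on the initial configuration or the threshold $p$. By the degree
bound and the Schwartz--Zippel lemma, polynomially many random bits per
parameter suffice to avoid this set with high probability.

The proof of Theorem~\ref{thm:main} studies the difference between the
termination value and its limit as the counter tends to infinity. A finite game
with multiplicative payoffs determines the exponential rate at which this
difference decays. A mixing argument then determines its leading term. The
difficulty is that two moves may have the same leading term, and then smaller,
oscillating terms could decide between them. Such ties cannot all be perturbed
away, since the graph may force them. A dimension count shows, however, that in
a generic game two tied moves lead almost surely to the same configuration.
They are therefore exactly equally good.

\paragraph{Related work.}
The closest result is due to Berger, Kapur, Schulman and
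Vazirani~\cite{BKSV08}. For solvency games satisfying conditions on their
characteristic roots, they show that a single gamble is optimal for all large
fortunes, and they compute an optimal strategy. Our decay rates generalize
their \emph{primary roots}. Guilmant, Luca, Mayr, Ouaknine and
Worrell~\cite{GLMOW26} give further periodicity and computability results for
solvency games. These works have one player and one decision state. Ajdar\'ow,
Main, Novotn\'y and Randour~\cite{AMNR25} study OC-MDPs under strategies that
are required to have a finite description by counter intervals.

Part~1 of Theorem~\ref{thm:main} is a turnpike theorem in the sense
of~\cite{S68,KY12}, with the counter in place of the time horizon. Unlike the
horizon, the counter moves in both directions. Our auxiliary finite game is
related to risk-sensitive control~\cite{HM72} and entropy games~\cite{AGGG19},
and the mixing argument adapts Doeblin's classical one. For finite mean-payoff
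games, the bias vector is known to be generically unique~\cite{AGH18}.

\paragraph{Open problems.}
We do not decide the problem of \cite{BBE10} for degenerate games.
Nondegeneracy cannot be dropped from part~1 of Theorem~\ref{thm:main}, since the
counterexample of \cite{GLMOW26} has an aperiodic graph. We also do not know
whether generic games on a \emph{periodic} graph have ultimately periodic greedy
moves when no increments are added.

\paragraph{Outline of paper.}
Section~\ref{sec:defs} gives definitions and the known results we use.
Section~\ref{sec:deg} defines nondegeneracy and proves
Theorem~\ref{thm:generic}. Section~\ref{sec:rates} determines the decay rates,
and Section~\ref{sec:term} uses them to prove Theorem~\ref{thm:main}. Three
routine proofs are in the appendix.

\section{Preliminaries}\label{sec:defs}

\begin{definition}
An \textbf{OC-SSG} $\G$ has a finite set $Q$ of states, partitioned into states
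of Max, states of Min and random states, and a set of transitions
$e=(s,d,t)\in Q\times\{-1,0,1\}\times Q$. We call $d$ the \emph{weight} of $e$.
Every state has an outgoing transition. The transitions leaving a random state
carry positive rational probabilities $p_e$ that sum to $1$. The
\emph{transition graph} of $\G$ consists of these data without the
probabilities.
\end{definition}

A \emph{configuration} is a pair $(s,j)$, and $j$ is its \emph{level}. The
transition $(s,d,t)$ leads from $(s,j)$ to $(t,j+d)$. Strategies may use the
history and may randomize. We write $v_s(j)$ for the value, from $(s,j)$, of the
objective of reaching level $0$. It is nonincreasing in $j$, and $v_s(0)=1$. For
$j\geq1$ the Bellman operator is
\[
(\B x)_s(j)=
\begin{cases}
\max_{(s,d,t)} x_t(j+d) & \text{if $s$ belongs to Max},\\
\min_{(s,d,t)} x_t(j+d) & \text{if $s$ belongs to Min},\\
\sum_{e=(s,d,t)} p_e\, x_t(j+d) & \text{if $s$ is random}.
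\end{cases}
\]
A player's transition $(s,d,t)$ is \emph{greedy} at $(s,j)$ if
$v_t(j+d)=v_s(j)$.

A \emph{counterless} strategy fixes one outgoing transition in each state of
its player. A \emph{pair} $\tau=(\sigma,\pi)$ consists of counterless strategies
for Max and Min. It induces a finite Markov chain on $Q$. A \emph{class} of
$\tau$ is a strongly connected component of this chain that contains a cycle.
It is \emph{closed} if the chain cannot leave it. The weight of a path is the
sum of the weights of its transitions. The \emph{period} of a class is the
greatest common divisor of the weights of its cycles, and is $0$ if all these
weights are $0$.

\begin{definition}\label{def:aper}
A transition graph is \textbf{aperiodic} if, for every pair, all classes have
period at most $1$ and all closed classes have period exactly $1$.
\end{definition}

\begin{lemma}\label{lem:trap}
In an aperiodic graph there is no nonempty $Y\subseteq Q$ with a function
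$\psi:Y\to\mathbb{R}$ such that all transitions of each random state in $Y$, and
at least one transition of each player's state in $Y$, have the form $(s,d,t)$
with $t\in Y$ and $\psi(t)=\psi(s)+d$.
\end{lemma}
\begin{proof}
A pair using these transitions would have a closed class of period $0$ in $Y$.
\qed
\end{proof}

Throughout, $\poly$ stands for a fixed polynomial, possibly different at each
occurrence, evaluated at the encoding size of $\G$.

\begin{fact}\label{fact:lfp}
(See \cite[Theorem~3.1]{BBKO11}.) We have $v=\B v$, and $v$ is the least
$[0,1]$-valued function $x$ that equals $1$ at level $0$ and satisfies
$x\geq\B x$. Every strategy of Min that uses only greedy transitions is
optimal.
\end{fact}

Let $\ell_s$ be the value in $s$ of the objective $\CN$, that the accumulated
weight has $\liminf$ equal to $-\infty$.

\begin{fact}\label{fact:limit}
(See \cite{BBE10} and \cite[Section~3]{BBEK13}.) The numbers $\ell_s$ are
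rationals of polynomial size. Both players have counterless strategies that are
optimal for $\CN$ in all states. For $0<\eps\leq1/2$ we have
$0\leq v_s(j)-\ell_s\leq\eps$ whenever $j\geq2^{\poly}\log(1/\eps)$.
\end{fact}

\begin{fact}\label{fact:approx}
(See \cite[Theorem~3.1]{BBEK13}.) A rational number within $\eps$ of $v_s(j)$
can be computed nondeterministically, in time exponential in the size of $\G$
and polynomial in $\log j$ and $\log(1/\eps)$. That is, some computation
accepts, and every accepting computation outputs such a number. For OC-MDPs the
algorithm is deterministic.
\end{fact}

We call a number \emph{tame} if it lies between $2^{-\poly}$ and $2^{\poly}$. A
product of polynomially many tame numbers is tame.

\begin{fact}\label{fact:sep}
(See, e.g., \cite{BPR06}.) Consider univariate integer polynomials of
polynomial degree and bit size. The distance between two distinct real roots of
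such polynomials is tame. The value of one such polynomial at a real root of
another is zero or has tame absolute value.
\end{fact}

\section{Degeneracy}\label{sec:deg}

All graphs in this section are aperiodic. Nondegeneracy is a condition on the
possible exponential solutions $h_s\theta^j$ of the Bellman equations.

Let $0<\theta<1$, let $C\subseteq Q$ be nonempty, and let $h\in\mathbb{R}^Q$ be
positive on $C$ and zero elsewhere. A transition $(s,d,t)$ with $s\in C$ is
\emph{flat} if $h_s=\theta^dh_t$. We call $(\theta,C,h)$ a \textbf{profile} if
every player's state in $C$ has a flat transition, and every random state
$s\in C$ satisfies
\begin{equation}\label{eq:harm}
h_s=\sum_{e=(s,d,t)}p_e\,\theta^dh_t .
\end{equation}
A random state in $C$ is \emph{branching} if at least one of its transitions is
not flat. Consider the graph on $C$ formed by the flat transitions that leave
non-branching states. Its connected components, ignoring directions, are the
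\emph{blocks} of the profile. Every block contains a branching state, by
Lemma~\ref{lem:trap} with $\psi=-\log_\theta h$.

\begin{definition}\label{def:nondeg}
An aperiodic OC-SSG is \textbf{nondegenerate} if
\begin{description}
\item[(N1)] no two profiles have the same $\theta$ and disjoint sets $C$, and
\item[(N2)] every block of every profile contains exactly one branching state.
\end{description}
\end{definition}

For example, two gambles of a solvency game with the same primary root violate
(N2). This is the situation in the counterexamples of \cite{BKSV08,GLMOW26}.

\paragraph{Proof of Theorem~\ref{thm:generic}.}
The \emph{type} of a profile consists of $C$ and the set of flat transitions.
It determines the branching states and the blocks. There are exponentially many
types. We scale each profile so that $h=1$ in a fixed state of $C$. All sets
below are semialgebraic, so the dimension of a set is at most that of a
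projection plus the largest dimension of a fibre.

\emph{Part 1.} The probability assignments form a product of open simplices, of
some dimension $D$. Fix a type with $k$ blocks and $b\geq k$ branching states.
On a block, $h$ is determined by $\theta$ and one of its values. Hence
$(\theta,h)$ ranges over a set of dimension at most $1+(k-1)=k$.

For fixed $(\theta,h)$, equation (\ref{eq:harm}) at a branching state is an
affine condition on the distribution of that state. It is not an identity,
because it fails at the vertex of the simplex given by a non-flat transition.
Different states have separate distributions. So the assignments that admit a
profile of this type form a set of dimension at most $D-b+k$. If the type
violates (N2), then $b>k$ and this dimension is less than $D$.

For (N1), fix two types with disjoint sets $C,C'$. The triple $(\theta,h,h')$
ranges over a set of dimension at most $k+k'-1$, and it imposes conditions on
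$b+b'\geq k+k'$ different states. Again the dimension is less than $D$.

\emph{Part 2.} Every class of $\G[a]$ contains a new state and its loop of
weight $1$, so $\G[a]$ is aperiodic. Now only $a$ varies. Fix a type in which
$C$ contains $n$ new states. Old states lead only to new ones. Hence $n\geq1$,
and $h$ is determined by $\theta$ and its values on new states. Thus
$(\theta,h)$ ranges over a set of dimension at most $n$. Every new state
$r_e\in C$ is branching, since its loop is not flat, and its equation
(\ref{eq:harm}) determines $a_e$.

Suppose a block contains two branching states. No edge of the block leaves
either of them, so a simple undirected path between them has a vertex with two
outgoing edges. This is an old state with flat transitions to two different new
states. The resulting equation lowers the dimension of $(\theta,h)$ to at most
$n-1$, while $n$ coordinates of $a$ are determined. For (N1), the dimension is
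at most $n+n'-1$, while $n+n'$ coordinates are determined. So the degenerate
vectors $a$ form a set of less than full dimension.

\emph{Effectiveness.} For each offending type, or pair of types, the degenerate
parameters are defined by an existential formula over the reals of polynomial
size. Quantifier elimination~\cite[Chapter~14]{BPR06} describes this set by the
signs of $2^{\poly}$ nonzero polynomials of degree $2^{\poly}$ in the free
parameters. A point of the set at which none of them vanished would be an
interior point. So we can take for $\Delta$ the product of all these
polynomials.

For a given game, we check aperiodicity by enumerating pairs. We check
nondegeneracy by enumerating types and deciding the existential sentences,
which is possible in $\PSPACE$~\cite{C88}. \qed

\section{Decay rates}\label{sec:rates}

From now on $\G$ is aperiodic and nondegenerate. We study
\[
u_s(j)=v_s(j)-\ell_s ,
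\]
which is nonnegative, is nonincreasing in $j$, and tends to $0$. It vanishes
outside $Q'=\{s\mid\ell_s<1\}$.

Letting $j\to\infty$ in $v=\B v$ shows that $\ell$ satisfies the Bellman
equations. Call a transition $(s,d,t)$ \emph{tight} if $s$ is random or
$\ell_t=\ell_s$. Counterless strategies and pairs are tight if their
transitions are. No tight transition enters $Q'$ from outside.

Let $\lambda$ be the least positive difference between two elements of
$\{0,1\}\cup\{\ell_s\mid s\in Q\}$. By Fact~\ref{fact:limit}, $\lambda$ is tame,
and there is $N_0\leq2^{\poly}$ with $u_s(j)<\lambda$ for all $j\geq N_0$. Above
$N_0$ every greedy transition is therefore tight. Let $\T$ be the operator $\B$
restricted to tight transitions, acting on $[0,\infty]$-valued functions on the
states of $Q'$, with all other states counted as $0$. Then $u=\T u$ above
$N_0$.

We use two comparison principles.

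\begin{lemma}\label{lem:upper}
Let $n\geq N_0$, and let $f\geq0$ satisfy $f\geq u$ at level $n$ and $f\geq\T f$
above $n$. Then $f\geq u$ above $n$.
\end{lemma}
\begin{proof}
Let $u'$ equal $\min(u,f)$ above $n$ and $u$ elsewhere. Above $n$ we have
$\T u'\leq u'$, and a non-tight transition of Max gives
$\ell_t+u'_t(j+d)<\ell_t+\lambda\leq\ell_s$. Hence $\B(\ell+u')\leq\ell+u'$
above $n$. At the other positive levels this follows from $u'\leq u$. By
Fact~\ref{fact:lfp}, $u\leq u'$. \qed
\end{proof}

\begin{lemma}\label{lem:lower}
Let $n\geq0$ and $x=\ell+g$, where each $g_s$ is either identically zero or
strictly decreasing to $0$. Assume $x\leq v$ at level $n$. For all $j>n$ and all
$s$ with $g_s\not\equiv0$, assume the following.
\begin{itemize}
\item If $s$ is random or belongs to Max, then $x_s(j)\leq(\B x)_s(j)$.
\item If $s$ belongs to Min, then $x_s(j)\leq x_t(j+d)$ for some transition
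$(s,d,t)$ greedy at $(s,j)$.
\end{itemize}
Then $g\leq u$ above $n$.
\end{lemma}
\begin{proof}
Otherwise $x-v$ has a positive maximum over the levels ${\geq}n$. It is attained
at finitely many configurations, all above $n$ and all with $g_s\not\equiv0$.
Let $X$ consist of those among them where $x$ is largest.

A player's configuration in $X$ has a successor at which $x$ is no smaller and
$v$ is no larger, and this successor lies in $X$. At a random configuration in
$X$, averaging shows first that all successors maximize $x-v$, and then that
they all lie in $X$. Since $g_s$ is strictly decreasing, each state occurs in
$X$ at most once. Taking its level as $\psi$ contradicts Lemma~\ref{lem:trap}.
\qed
\end{proof}

For a tight pair $\tau$ and $\theta>0$, let $A^\tau(\theta)$ be the
$Q'\times Q'$ matrix whose $(s,t)$ entry is the sum of $p_e\theta^d$ over the
transitions $e=(s,d,t)$ of the induced chain. Here $p_e=1$ for the transitions
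chosen by the players. For a class $K\subseteq Q'$ of $\tau$, let
$\Lambda_K(\theta)$ be the spectral radius of the $K\times K$ submatrix. The
next lemma is proved in the appendix.

\begin{lemma}\label{lem:root}
There is $\rho_K\in[0,1]$, the \emph{root} of $K$, such that for $0<\theta<1$ we
have $\Lambda_K(\theta)<1$ iff $\theta>\rho_K$. The root is positive iff $K$ has
a cycle of negative weight. If $\rho_K=1$, then $K$ is closed and almost all
runs in $K$ satisfy $\CN$.
\end{lemma}

If $0<\rho_K<1$, then $\Lambda_K(\rho_K)=1$ by continuity. So $\rho_K$ is a zero
of the nonzero polynomial $\theta^{|K|}\det(I-A^\tau(\theta)|_K)$, and
Fact~\ref{fact:sep} applies to it.

We now define a finite game. Let $F_\theta$ be the map on $[0,\infty]^{Q'}$
obtained from $\T$ by substituting $\theta^dx_t$ for $x_t(j+d)$. For a tight
counterless strategy $\pi$ of Min, let $F^\pi_\theta$ be the same map with Min's
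choices fixed by $\pi$. For $0<\theta<1$, let $y(\theta)$ and $z^\pi(\theta)$ be
the least solutions of
\[
y=\one+F_\theta(y),\qquad z=\one+F^\pi_\theta(z).
\]
We have $y(\theta)\leq z^\pi(\theta)$, with equality if $\pi$ attains the minima
in the equation for $y(\theta)$.

Let $R^\pi_s$ be the set of states of $Q'$ reachable from $s$ by tight
transitions consistent with $\pi$. Let $\rho^\pi_s$ be the largest root of a
class in $R^\pi_s$ of any tight pair $(\sigma,\pi)$, or $0$ if there is none.
The \textbf{rate} of $s\in Q'$ is $\rho_s=\min_\pi\rho^\pi_s$. States outside
$Q'$ have rate $0$.

\begin{lemma}\label{lem:rate}
Let $s\in Q'$ and $0<\theta<1$.
\begin{enumerate}
\item $z^\pi_s(\theta)$ is finite iff $\theta>\rho^\pi_s$, and $y_s(\theta)$ is
finite iff $\theta>\rho_s$. Where finite, both are continuous in $\theta$, and
they are tame at rationals $\theta$ of polynomial size.
\item $\rho_s<1$.
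\item $u_s(j)\leq\theta^{j-N_0}y_s(\theta)$ for $j\geq N_0$.
\item If $\rho_s=0$, then $u_s(j)=0$ for $j\geq N_0+|Q|$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Restrict all vectors and matrices to $R^\pi_s$. If $z^\pi_s(\theta)$ is
finite, then so is the whole vector $z=z^\pi(\theta)$, and
$A^{\sigma,\pi}(\theta)z\leq z-\one$ for every tight $\sigma$. So all these
matrices have spectral radius less than $1$, that is, $\theta>\rho^\pi_s$.

Conversely, let $\theta>\rho^\pi_s$. We use policy improvement, as
in~\cite{V69}. Each vector $(I-A^{\sigma,\pi}(\theta))^{-1}\one$ is at most $z$.
One with the largest coordinate sum solves the equation for $z$, since an
improving switch of $\sigma$ would increase it. Hence $z$ is the maximum of
these vectors. This gives finiteness, continuity and, by Cramer's rule,
tameness. The claims for $y$ follow from $y_s=\min_\pi z^\pi_s$.

2. Min's optimal counterless strategy $\pi$ for $\CN$ is tight. By
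Lemma~\ref{lem:root}, a class of $(\sigma,\pi)$ with root $1$ would have
$\ell=1$ in all its states, so it could not lie in $Q'$.

3. Apply Lemma~\ref{lem:upper} to $f(j)=\theta^{j-N_0}y(\theta)$.

4. Take $\pi$ with $\rho^\pi_s=0$, and consider tight paths in $Q'$ consistent
with $\pi$. Put $f_t(j)=1$ if some such path from $t$ has weight at most
$N_0-j$, and $f_t(j)=0$ otherwise. Lemma~\ref{lem:upper} gives $u\leq f$. No
negative simple cycle is reachable from $s$, since it would lie in a class with
positive root. So all these paths from $s$ have weight greater than $-|Q|$.
\qed
\end{proof}

By part~1 and the equation for $y$, the rate of a state of Min is the minimum of
the rates of its tight successors. For all other states it is the maximum. We
next attach a profile to each positive rate $\rho$. Put
\[
C=\{s\mid\rho_s=\rho\},\qquad W=\{s\in Q'\mid\rho_s\leq\rho\}.
\]

\begin{lemma}\label{lem:profile}
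There are a profile $(\rho,C,h)$, with $h$ tame on $C$, and a tight pair
$\tau=(\sigma,\pi)$ with the following properties.
\begin{enumerate}
\item The transitions chosen by $\tau$ in $C$ are flat. A tight transition
$(s,d,t)$ with $s,t\in C$ satisfies $\rho^dh_t\leq h_s$ if $s$ belongs to Max,
and $\rho^dh_t\geq h_s$ if $s$ belongs to Min.
\item $\rho^\pi_s\leq\rho$ for all $s\in W$, and $\pi$ leads from $W\setminus C$
to $W\setminus C$.
\item $\tau$ has a class $K\subseteq C$ with root $\rho$, which every state of
$C$ reaches by a path of $\tau$ inside $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\theta_n\downarrow\rho$, below all larger rates, such that one tight
pair $\tau$ attains the maxima and minima in the equation for every
$y(\theta_n)$. Then $y(\theta_n)=z^\pi(\theta_n)$ is finite exactly on $W$, and
on $W$
\[
y(\theta_n)=\textstyle\sum_{i\geq0}A^\tau(\theta_n)^i\,\one .
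\]
On $W\setminus C$ these vectors are bounded, by Lemma~\ref{lem:rate}. On $C$
they tend to infinity, because $y(\rho)$ is infinite there and $y$, being the
supremum of the continuous iterates of its equation, is lower semicontinuous.
Part~2 follows.

All classes of $\tau$ in $W$ have root at most $\rho$. So the displayed sum is
unbounded in a state iff that state reaches a class with root $\rho$. These
states therefore form exactly $C$. The Perron vector of such a class is a
profile. By (N1) there is only one such class $K$, which proves part~3.

Fix $k\in K$, and split the paths counted by the sum at their first visit to
$k$. This gives
\[
y_s(\theta_n)=J_s(\theta_n)+H_s(\theta_n)\,y_k(\theta_n),
\]
where $J_s$ sums over paths that avoid $k$, and $H_s$ over paths that end at
their first visit to $k$. Deleting $k$ strictly lowers the spectral radius of
the irreducible matrix of $K$. Hence $A^\tau(\rho)$ has spectral radius less
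than $1$ on $W\setminus\{k\}$, and $J,H$ are continuous at $\rho$. Thus
$y(\theta_n)/y_k(\theta_n)$ converges on $W$ to $h=H(\rho)$, which is positive
exactly on $C$. Dividing the equation for $y(\theta_n)$ by $y_k(\theta_n)$ and
passing to the limit gives (\ref{eq:harm}) and part~1. The entries of $h$ are
ratios of determinants evaluated at $\rho$, so they are tame on $C$ by
Fact~\ref{fact:sep}. \qed
\end{proof}

For a state $s$ of positive rate, $h_s$ will refer to the profile of its own
rate.

\begin{lemma}\label{lem:separate}
There is a tame $c$ such that $u_s(j)\geq c\rho_s^j$ for all $j\geq0$ and all
$s$ with $\rho_s>0$. Moreover, there is $N_1$ with $N_0+|Q|<N_1\leq2^{\poly}$
such that, at levels ${\geq}N_1$, every greedy transition is tight and joins two
states of the same rate.
\end{lemma}
\begin{proof}
Put $g_s(j)=c_{\rho_s}h_s\rho_s^j$ if $\rho_s>0$, and $g_s=0$ otherwise. We
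choose tame constants $c_\rho$, in decreasing order of $\rho$, so that
$g_s(0)\leq\lambda$, and so that $g_s(0)\leq g_t(1)$ whenever $\rho_s<\rho_t$.

We check Lemma~\ref{lem:lower} with $n=0$. Clearly $\ell+g\leq1$ at level $0$.
For random states and states of Max, use (\ref{eq:harm}) and the flat transition
of $\tau$. At a state of Min, every transition satisfies the required
inequality. A non-tight one raises $\ell$ by at least $\lambda$. A tight one to
the same rate is covered by Lemma~\ref{lem:profile}. A tight one to a larger
rate has $g_t(j+d)\geq g_t(j+1)\geq g_s(j)$. Hence $u\geq g$.

If $\rho_t<\rho_s$, choose a rational $\theta\in(\rho_t,\rho_s)$ of polynomial
size with $\rho_s-\theta$ tame. Lemma~\ref{lem:rate}(3) and the lower bound give
$u_t(j-1)<u_s(j+1)$ for all $j\geq2^{\poly}$. A greedy transition above $N_0$
is tight and so preserves $u$. At these levels it therefore preserves the rate.
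\qed
\end{proof}

\section{Termination}\label{sec:term}

Fix a positive rate $\rho$, with $C,W,h,\tau=(\sigma,\pi)$ and $K$ as in
Lemma~\ref{lem:profile}. Call a transition \emph{neutral} if it is tight and
flat and does not leave a branching state. Every player's state in $C$ has a
neutral transition, namely the one chosen by $\tau$.

By (N2), the block of $s\in C$ has a unique branching state $b(s)$. Define the
integer $\phi(s)$ by $h_s=\rho^{\phi(s)}h_{b(s)}$. Then $|\phi(s)|<|Q|$, and a
neutral transition $(s,d,t)$ satisfies $b(s)=b(t)$ and $\phi(s)=d+\phi(t)$.

We order the states of each block, starting with its branching state. We append
a random state once one of its transitions leads to an earlier state. We append
a player's state once all its neutral transitions lead to earlier states. This
exhausts the block, since the remaining states would contradict
Lemma~\ref{lem:trap}. We call the position of a state in this order its
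\emph{rank}.

In particular, every $s\in C$ can reach $b(s)$ under $\tau$. By
Lemma~\ref{lem:profile}(3), $K$ therefore contains a branching state $b_0$. The
class $K$ has a negative cycle, so its period is $1$. This yields the following
lemma, proved in the appendix.

\begin{lemma}\label{lem:walk}
There are $L_0\leq L_1\leq\poly$ such that from every $s\in C$ there is a path
of $\tau$ inside $C$ that ends in $b_0$, has weight exactly $-L_0$, and has
length at most $L_1$.
\end{lemma}

Let $\gamma$ be the minimum of $1/2$ and of the numbers $|\rho^dh_t/h_s-1|$,
taken over the players' tight transitions inside $C$ that are not flat. It is
tame by Fact~\ref{fact:sep}. For $s\in C$ put
\[
w_s(j)=\frac{u_s(j)}{h_s\rho^j},\qquad
m_n=\inf_{s\in C,\ j\geq n}w_s(j),\qquad
M_n=\sup_{s\in C,\ j\geq n}w_s(j).
\]
The sequence $m_n$ is nondecreasing and $M_n$ is nonincreasing. By
Lemma~\ref{lem:separate}, $m_n\geq2^{-\poly}$.

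\begin{proposition}\label{prop:ratio}
The ratio $m_n/M_n$ tends to $1$. It exceeds $1-\gamma/2$ at some level $N_2$
with $N_1\leq N_2\leq2^{\poly}$.
\end{proposition}
\begin{proof}
We treat the states of smaller rate as an error term. Let
$\beta_i=\max_{t\in W\setminus C}u_t(i)$, or $0$ if $W=C$, and let
$\eps_n=\sum_{i\geq n}\beta_i\rho^{-i}$. Choose a rational $\theta_0\in(0,\rho)$
of polynomial size, above all smaller rates, with $\rho-\theta_0$ tame.
Lemma~\ref{lem:rate} gives, for $n\geq N_0$,
\begin{equation}\label{eq:eps}
\eps_n\leq2^{\poly}\,\theta_0^{-N_0}(\theta_0/\rho)^n .
\end{equation}
Below, $n\geq N_1$, and $\kappa_1,\dots,\kappa_4$ are tame constants independent
of $n$.

\smallskip\noindent\emph{Step 1: bounds at one level persist.} We claim
\begin{equation}\label{eq:persist}
m_n=\min_{s\in C}w_s(n),\qquad M_n\leq\max_{s\in C}w_s(n)+\kappa_1\eps_n .
\end{equation}
For the equality, apply Lemma~\ref{lem:lower} to the function that is
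$(\min_tw_t(n))\,h_s\rho^j$ on $C$ and zero elsewhere. Its hypothesis at states
of Min holds because greedy transitions above $N_1$ are tight and stay in $C$.

For the inequality, take a rational $\theta\in(\rho,1)$ of polynomial size. On
$W$, with $h=0$ on $W\setminus C$, put
\[
f(j)=\bigl(\max_{t\in C}w_t(n)\bigr)\,h\rho^j+\beta_n\theta^{j-n}z^\pi(\theta),
\]
and put $f=\infty$ on $Q'\setminus W$. By Lemma~\ref{lem:profile}, on $W$ we have
$F^\pi_\rho(h)\leq h$, and $z^\pi(\theta)$ is tame. Once Min's choices are fixed,
$\T$ is subadditive, so $\T f\leq f$. Also $f\geq u$ at level $n$, because
$z^\pi\geq\one$. Lemma~\ref{lem:upper} now gives
$\max_sw_s(n+1)\leq\max_sw_s(n)+\kappa_1\beta_n\rho^{-n}$. Summing over the
levels proves (\ref{eq:persist}).

\smallskip\noindent\emph{Step 2: one configuration influences a whole level.}
For $s\in C$ and $i\geq n$, define the truncated distances from the two bounds,
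\[
E^+_s(i)=\min\{\gamma,\ 1-w_s(i)/M_n\},\qquad
E^-_s(i)=\min\{\gamma,\ w_s(i)/m_n-1\}.
\]
Let $E$ be either of them, and let $i>n$.

If $s$ is random, then $w_s(i)$ is a convex combination of the numbers
$w_t(i+d)$ with $t\in C$, plus an error in $[0,2^{\poly}\eps_n]$. The
coefficients are $p_e\rho^dh_t/h_s$, and they are at least some tame $q\leq1$.
So every transition from $s$ into $C$ satisfies
\begin{equation}\label{eq:rand}
E_s(i)\geq qE_t(i+d)-\kappa_2\eps_n .
\end{equation}
If $s$ belongs to a player, then
\begin{equation}\label{eq:play}
E_s(i)\geq\min\{E_t(i+d)\mid(s,d,t)\text{ is neutral}\}.
\end{equation}
Indeed, suppose $s$ belongs to Max. Every neutral transition has
$w_s(i)\geq w_t(i+d)$, which settles $E^-$. For $E^+$, take a greedy transition.
If it is neutral, it preserves $w$. If it is not, then
$w_s(i)\leq(1-\gamma)M_n$, so $E^+_s(i)=\gamma$. For Min, exchange the roles of
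$E^+$ and $E^-$.

By induction on the rank, (\ref{eq:rand}) and (\ref{eq:play}) give, for
$i>n+2|Q|$,
\begin{equation}\label{eq:block}
E_s(i)\geq q^{|Q|}E_{b(s)}(i+\phi(s))-|Q|\kappa_2\eps_n .
\end{equation}
Put $j=n+L_1+2|Q|+1$, and follow the path of Lemma~\ref{lem:walk} from $(s,j)$.
From any state $t$ on it, the path uses neutral transitions until it first meets
a branching state. That state is $b(t)$, and the weight of this segment is
$\phi(t)$. Apply (\ref{eq:block}) to these segments, and (\ref{eq:rand}) to the
transitions that leave branching states. We obtain a tame $\eta\leq1$,
independent of $n$, such that
\begin{equation}\label{eq:mix}
E_s(j)\geq\eta\,E_{b_0}(j-L_0)-\kappa_3\eps_n\qquad\text{for all }s\in C.
\end{equation}

\smallskip\noindent\emph{Step 3: contraction.}
Let $\omega_n=1-m_n/M_n$. Comparing $w_{b_0}(j-L_0)$ with $(m_n+M_n)/2$ shows
that one of $E^+,E^-$ is at least $\gamma\omega_n/2$ at this configuration. By
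(\ref{eq:mix}) and (\ref{eq:persist}),
\[
M_j\leq M_n\bigl(1-\eta\gamma\omega_n/2+\kappa_4\eps_n\bigr)
\quad\text{or}\quad
m_j\geq m_n\bigl(1+\eta\gamma\omega_n/2-\kappa_4\eps_n\bigr).
\]
Given $0<\xi<1$, use (\ref{eq:eps}) to choose $n_0\geq N_1$ with
$\kappa_4\eps_{n_0}\leq\eta\gamma\xi/4$. As long as $n\geq n_0$ and
$\omega_n\geq\xi$, passing from $n$ to $j$ divides $M_n/m_n$ by at least
$1+\eta\gamma\xi/4$. Since $u\leq1$, this ratio starts at no more than
$2^{\poly}\rho^{-n_0}$. Hence $\omega_n<\xi$ after at most
$n_0\cdot\poly/(\eta\gamma\xi)$ such rounds. For $\xi=\gamma/2$, both $n_0$ and
the number of rounds are at most $2^{\poly}$. \qed
\end{proof}

In particular, each state of positive rate satisfies the Cram\'er--Lundberg
estimate $v_s(j)=\ell_s+(c_s+o(1))\rho_s^j$ with some $c_s>0$.

\paragraph{Proof of Theorem~\ref{thm:main}, part 1.}
At a level $j>N_2$, a greedy transition from $s\in C$ is tight and stays in $C$.
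It is also flat. Otherwise, for Max we would have
$w_s(j)\leq(1-\gamma)M_{N_2}<m_{N_2}$, and for Min we would have
$w_s(j)\geq(1+\gamma)m_{N_2}>M_{N_2}$. So every greedy transition is neutral.

Conversely, fix a block and $i\geq N_2+|Q|$, and put $x_s=u_s(i-\phi(s))$ on the
block. At a player's state, $x_s$ equals $x_t$ for some neutral successor $t$.
At a non-branching random state, $x_s$ is an average, with positive weights,
over all successors. Hence a state of least rank among those that maximize $x$
must be the branching state. The same holds for the minimum, so $x$ is constant.
Therefore, at levels ${\geq}N_2+2|Q|$, the greedy transitions in $C$ are exactly
the players' neutral transitions.

Finally, let $s$ have rate $0$. By Lemmas~\ref{lem:rate}(4)
and~\ref{lem:separate}, its greedy transitions at levels ${\geq}N_1$ are exactly
the tight ones that lead to rate $0$. Take for $N$ the maximum of $N_1$ and of
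the numbers $N_2+2|Q|$ over all positive rates. \qed

\medskip

We now select greedy transitions that cannot trap the play. Fix an order on the
transitions. Let $\pi^*$ choose the first greedy transition in each
configuration of Min. In a configuration $(s,j)$ of Max with $u_s(j)=0$, let
$\sigma^*$ do the same. If $u_s(j)>0$, there is a largest $j^+$ with
$v_s(j^+)=v_s(j)$, and $\sigma^*$ chooses the first transition that is greedy at
$(s,j^+)$. By monotonicity of $v$, it is greedy at $(s,j)$ too. At levels
${\geq}N$, these two strategies agree with a single pair $\tau^*$.

\begin{lemma}\label{lem:proper}
There is no finite nonempty set $X$ of configurations, all with positive level
and $u>0$, that is closed under $\sigma^*$, under all random transitions, and
under some greedy transition in each configuration of Min.
\end{lemma}
\begin{proof}
Suppose there is. The part of $X$ where $v$ takes its maximum $\nu$ has the same
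closure properties, so assume $v=\nu$ on $X$. For each state $s$ occurring in
$X$, let $l_s$ be its lowest level there. If $s$ belongs to a player, fix the
transition used at $(s,l_s)$. Let $X'$ consist of all $(s,j)$ such that $s$
occurs in $X$, $j\geq l_s$ and $v_s(j)=\nu$. It is finite, because $\nu>\ell_s$.

A fixed or random transition from $(s,j)\in X'$ leads to some $(t,j+d)$ with
$j+d\geq l_s+d\geq l_t$. Hence $v_t(j+d)\leq\nu$. In fact equality holds. For
Max this follows from the definition of $\sigma^*$, and for Min and random
states from the Bellman equation. So $X'$ is closed under a pair. Among its
states there is a closed class of that pair, and this class has a cycle of
nonzero weight. Repeating the cycle leaves the finite set $X'$, a contradiction.
\qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}, parts 2 and 3.}
Let $\Gamma_{st}$ be the probability, under $\tau^*$, that the play from $(s,1)$
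reaches level $0$ and first does so in state $t$. This is the first-passage
matrix of a QBD. It is the least nonnegative solution of
\begin{equation}\label{eq:G}
\Gamma=P_{-1}+P_0\Gamma+P_1\Gamma^2 ,
\end{equation}
where $P_d$ holds the probabilities of the transitions of weight $d$
(see~\cite{LR99,EWY10}).

For $j\geq N$, run $\tau^*$ from level $j+1$ until it reaches level $j$. Along
the run, $u$ is a bounded martingale. If level $j$ is never reached, then almost
surely the counter is unbounded, by aperiodicity, and the martingale tends to
$0$. Therefore $u(j+1)=\Gamma u(j)$ for all $j\geq N$.

Consider the following linear system in unknowns $x_s(j)$ with $1\leq j\leq N$.
If $u_s(j)=0$, the equation is $x_s(j)=\ell_s$. Otherwise it is the one-step
equation of $(\sigma^*,\pi^*)$ at $(s,j)$, with the substitutions
\[
x(0)=\one,\qquad x(N+1)=\ell+\Gamma(x(N)-\ell).
\]
The value $v$ solves this system, and we claim that it is the only solution.

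Let $\delta$ be the difference of two solutions, and extend it above $N$ by
$\delta(j+1)=\Gamma\delta(j)$. By (\ref{eq:G}), $\delta$ satisfies the one-step
equations above $N$ as well. At levels ${\leq}N$ it vanishes wherever $u$ does.
So $|\delta|$ is bounded by a multiple of $u$ at those levels, and hence at all
levels. In particular $\delta$ tends to $0$. If $\delta\neq0$, then $\delta$ or
$-\delta$ has a positive maximum. The configurations attaining it form a set
that Lemma~\ref{lem:proper} forbids. This proves the claim.

The entries of $\Gamma$ are defined by a first-order formula over the reals with
$O(|Q|^2)$ variables, polynomial size and one quantifier alternation. By
quantifier elimination~\cite[Chapter~14]{BPR06}, they are algebraic, with degree
and logarithmic Weil height at most $2^{\poly}$. There are $|Q|^2$ entries, so
the field $\mathbb{Q}(\Gamma)$ also has degree at most $2^{\poly}$. By Cramer's
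rule and the identity $u(j)=\Gamma^{j-N}u(N)$ for $j\geq N$, every $v_s(j)$ lies
in this field. This proves part~2.

For part~3, let $\poly$ now refer to the size of the whole input, including $j$
and $p$. The same formulas express $v_s(j)-p$ as a quotient of two integer
polynomials in the entries of $\Gamma$, with degrees and coefficient bit sizes
at most $2^{\poly}$. Its logarithmic height is thus at most $2^{\poly}$. By
Liouville's inequality, a nonzero algebraic number of degree $D$ and logarithmic
height $H$ has absolute value at least $e^{-DH}$ (see~\cite[Chapter~3]{W00} for
both estimates). Hence either $v_s(j)=p$, or
\[
|v_s(j)-p|\geq\zeta=2^{-2^{\poly}} .
\]
An approximation of $v_s(j)$ within $\zeta/3$ therefore determines the sign of
$v_s(j)-p$. Since $\log(1/\zeta)$ is exponential, Fact~\ref{fact:approx}
provides one in nondeterministic exponential time, and in deterministic
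exponential time for OC-MDPs. All accepting computations give the same sign, so
the bound holds for each comparison and for its complement. \qed

\medskip

The same separation bound applies to the difference of two termination values.
So all greedy transitions, and the strategies $\sigma^*$ and $\pi^*$, can be
computed within the same time bounds. The following is proved in the appendix.

\begin{proposition}\label{prop:strat}
The strategy $\pi^*$ is optimal for Min. Let $L$ satisfy
$\max_su_s(L)\leq\eps$. It is $\eps$-optimal for Max to follow $\sigma^*$ until
the level is at least $L$ or $u=0$, and then to switch to an optimal strategy
for $\CN$.
\end{proposition}

Finally, $N$ cannot be bounded by a polynomial.

\begin{example}\label{ex:exp}
Let $s$ belong to Max, with transitions $(s,0,r_1)$ and $(s,1,r_2)$. The random
state $r_i$ loops with weight $-1$ and probability $p_i$. Otherwise it moves,
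with weight $0$, to a sink whose only transition is a loop of weight $1$. Take
$p_1=1/2$ and $p_2=1/2+2^{-n}$ with $n\geq2$. The graph is aperiodic. Every
profile contains exactly one $r_i$ and has $\theta=p_i$, so the game is
nondegenerate. The two moves at $(s,j)$ have values $p_1^j$ and $p_2^{j+1}$.
Hence the greedy move changes at a level of order $2^n$.
\end{example}

\appendix

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:root}}

The function $x\mapsto\log\Lambda_K(e^x)$ is convex~\cite{K61}. It is analytic
because the Perron eigenvalue is simple. We have $\Lambda_K(1)\leq1$, with
equality only if $K$ is closed. In that case $K$ has a cycle of nonzero weight,
so $\Lambda_K$ is unbounded. Thus $\Lambda_K$ is not identically $1$ on any
interval. By convexity, the set of $\theta\in(0,1)$ with $\Lambda_K(\theta)<1$
has the form $(\rho_K,1)$, possibly empty.

If $K$ has a negative cycle, then $\Lambda_K(\theta)\to\infty$ as $\theta\to0$,
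so $\rho_K>0$. Otherwise the traces of all powers of the matrix are
nondecreasing in $\theta$, and hence so is $\Lambda_K$. Then $\Lambda_K<1$ on
$(0,1)$, so $\rho_K=0$.

If $\rho_K=1$, then $\Lambda_K(1)=1$ and $\Lambda_K'(1)\leq0$. So $K$ is closed,
and its stationary mean weight, which equals $\Lambda_K'(1)$, is nonpositive.
The weights accumulated between successive visits to a fixed state are
independent, identically distributed and integrable. They have nonpositive mean
and are not identically zero. Their partial sums therefore have $\liminf$ equal
to $-\infty$ almost surely~\cite[Chapter~8]{Chung01}. \qed

\subsection{Proof of Lemma~\ref{lem:walk}}

Let $n=|Q|$. For each $s\in K$, fix paths $\alpha_s$ from $b_0$ to $s$ and
$\alpha'_s$ from $s$ to $b_0$, both of length less than $n$. Consider the closed
paths $\alpha_se\,\alpha'_t$ and $\alpha_t\alpha'_t$ for the transitions
$e=(s,d,t)$ of $K$, and call them short. They have length less than $2n$. The
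weight of any cycle of $K$ is the sum, over its transitions, of the difference
between the weights of these two paths. So the weights of the short paths have
greatest common divisor $1$.

Go from $b_0$ to a negative simple cycle, traverse it $2n$ times, and return.
This gives a closed path $Z$ of length $O(n^2)$ and weight $-k<0$. Every residue
modulo $k$ is the weight of a concatenation of fewer than $k$ short paths, and
that weight has absolute value less than $2nk$. By appending copies of $Z$ we
obtain, for every integer in $[-2nk-2n,-2nk]$, a closed path at $b_0$ of that
weight and of polynomial length.

Each $s\in C$ reaches $b_0$ inside $C$ in fewer than $n$ steps. Appending a
suitable closed path makes the total weight $-L_0$, where $L_0=2nk+n$. \qed

\subsection{Proof of Proposition~\ref{prop:strat}}

The strategy $\pi^*$ is greedy, so it is optimal by Fact~\ref{fact:lfp}.

Fix any strategy of Min. Let Max follow $\sigma^*$ until termination or the
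switch, and call this moment the stopping time. Before it, the play stays in a
finite set of configurations, and $v$ is a bounded submartingale. On almost
every run that never stops, $v$ is therefore eventually constant. The
configurations visited infinitely often on such a run are then, almost surely,
closed under $\sigma^*$, under all random transitions, and under some greedy
transitions of Min. Lemma~\ref{lem:proper} excludes this. So the stopping time
is almost surely finite, and the expectation of $v$ at that time is at least
the initial value.

After a switch at $(s,j)$, Max ensures $\CN$, and hence termination, with
probability at least $\ell_s=v_s(j)-u_s(j)\geq v_s(j)-\eps$. \qed

\end{document}
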